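# Strange Attractors of Whirling Hexagons and Penta-Hepta Defects in Rapidly Rotating Non-Boussinesq Convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider rotating non-Boussinesq convection between rigid plates at any Prandtl number $Pr\ge5$, which includes cold water. We prove that in suitable periodic boxes, and within the flows that have a two-fold rotation symmetry, the Navier-Stokes equations possess strange attractors arbitrarily close to onset. On one attractor the hexagonal cells whirl chaotically. On a second one cells split and merge, so that pentagons and heptagons are created and annihilated forever. Previously such dynamics had been obtained only in simulations of finite duration. The proof applies to a sequence of large rotation rates. It rests on a thermal wind that makes the coupling between a hexagon mode and one of its side bands unidirectional.

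## 1. Introduction

Thermal convection is a classic testing ground for theories of chaotic patterns [1]. In a rotating layer the Küppers-Lortz instability prevents rolls from settling down [2]. When the fluid properties depend on temperature, hexagons replace the rolls near onset [3], and rotation gives them a Hopf bifurcation to oscillating, or whirling, hexagons [4, 5]. Amplitude equations and model equations suggested two kinds of chaos on this background, one carried by defects of the oscillation [6] and one by penta-hepta defects of the lattice [7].

Young, Riecke and Pesch [8] simulated the Navier-Stokes equations for water. They found that a side-band instability leads to irregular whirling, in which convection cells are born and merge again and pentagons and heptagons appear. Some runs ended in a steady pattern, while others stayed chaotic as long as they were followed. Later computations added bursts and period doubling [9, 10]. Chaos from three-wave interactions continues to be studied in model equations [11]. Simulations cannot distinguish a long transient from an attractor, however, and we know of no proof that whirling or defect chaos exists in the hydrodynamic equations.

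Here we give such a proof, for rigid plates and the Prandtl number of [8]. We follow the strategy of locating a triple zero eigenvalue. It goes back to [12], was made rigorous in [13, 14], and has been applied to a Ginzburg-Landau equation in [15]. Strange attractors are also known for the Boussinesq equations with specially designed heat sources [16]. No such forcing is used here.

The difficulty is to control the nonlinear coefficients for rigid plates without numerics. We do this for rapid rotation, where all steady planforms become degenerate [17] and the corrections can be calculated. That nearly parallel modes interact strongly through large-scale flows is known for stress-free plates [18, 19]. We show that for rigid plates there is a small angle at which one mode suppresses its neighbor strongly while the reverse effect cancels. Combined with whirling, this produces the triple zero. The result is stated at the beginning of section 4.

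## 2. Basic Equations

We use the non-Boussinesq equations of [3, 8] and retain the curvature of the density, $\gamma\equiv\gamma_1$. This is the largest non-Boussinesq coefficient for the water layer of [8]. The other coefficients are set to zero and the centrifugal force is omitted.

Let $R$ be the Rayleigh number, $d$ the depth, $\kappa$ the thermal diffusivity, and $\Omega$ the rotation rate in viscous units. Define
$$2\Omega\delta^3=T\equiv\sqrt2/\pi,\qquad r=\delta^2\sqrt R,\qquad \varpi=1/Pr .$$
We measure horizontal lengths in $\delta d$, the height $z\in(0,1)$ in $d$, time in $\delta^2d^2/\kappa$, and velocity in $\kappa/\delta d$. The deviation $\vartheta$ from the conductive temperature profile is measured in $\delta\,\Delta T/r$. With $\nabla=(\nabla_\perp,\delta\partial_z)$ and $w=u_z$,
$$\varpi(\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u)=-\nabla p+\nabla^2\mathbf u-\frac T\delta\,\mathbf e_z\times\mathbf u+\left[r\big(1-\gamma(2z-1)\big)\vartheta+\gamma\delta\vartheta^2\right]\mathbf e_z,\tag{1}$$
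$$\partial_t\vartheta+\mathbf u\cdot\nabla\vartheta=\nabla^2\vartheta+rw,\qquad\nabla\cdot\mathbf u=0,\tag{2}$$
with $\mathbf u=\vartheta=0$ at $z=0,1$. The lateral boundary conditions are periodic. We call a flow *symmetric* if it is invariant under rotation by $\pi$ about the $z$-axis. The evolution preserves this property.

For $\gamma=0$ we write the equations as $\mathsf M\partial_tU=LU-B(U,U)$. Here $U=(\mathbf u,\vartheta)$, $\mathsf M=\mathrm{diag}(\varpi,\varpi,\varpi,1)$, and $B(U,\tilde U)=\mathsf M(\mathbf u\cdot\nabla)\tilde U$.

For a Fourier mode $e^{i\mathbf k\cdot\mathbf x}$ with $K=|\mathbf k|$ we set
$$\mathbf u_\perp=i(\chi\hat{\mathbf k}+\psi\,\mathbf e_z\times\hat{\mathbf k}),\qquad P=\delta p,\qquad D=\delta^2\partial_z^2-K^2 .$$
Continuity gives $K\chi=\delta w'$, and the vertical vorticity is $\zeta=-K\psi$. The symbols $O$ and $o$ refer to $\delta\to0$ unless stated otherwise.

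## 3. Analytical methods

### Linear problem

For $\gamma=0$ the eigenvalue problem is
$$(\varpi\lambda-D)\zeta=Tw',\qquad(D-\varpi\lambda)Dw-T\zeta'=rK^2\vartheta,\qquad(\lambda-D)\vartheta=rw,\tag{3}$$
with $w=w'=\zeta=\vartheta=0$ at the plates. Its asymptotics are classical [20, 21]. We need them uniformly in $K$.

**Lemma 1.** *Let $Pr\ge5$, let $\delta$ be small, and let $r$ be close to $\sqrt3$. All eigenvalues with $\mathrm{Re}\,\lambda\ge0$ lie on one real, simple, analytic branch $\lambda(K,r)$ near $K=1$. The neutral curve converges, together with its derivatives, to $r^2=K^4+2/K^2$.*

*Proof.* Modes with $K=0$ or $w=0$ decay. Otherwise normalize $\|w\|=1$ in $L^2$ and let $\mathrm{Re}\,\lambda\ge0$. Integration by parts gives
$$\|Dw\|^2+\|\nabla\zeta\|^2+\varpi\lambda\|\nabla w\|^2+\varpi\bar\lambda\|\zeta\|^2=K^2\big(\bar\lambda\|\vartheta\|^2+\|\nabla\vartheta\|^2\big).\tag{4}$$
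The right side equals $rK^2\int\vartheta\bar w$, and its modulus is at most $r^2K^2/|\lambda+K^2|\le r^2$. Hence $\delta^2\|w''\|$ and $\delta\|\zeta'\|$ are bounded by $r$.

The function $v=Tw+\delta^2\zeta'$ satisfies $v'=(K^2+\varpi\lambda)\zeta$ and $\|v\|=T+O(\delta)$. The mean of $|v|$ over a layer of thickness $\delta^{3/2}$ at either plate is $O(\delta^{1/4})$. Poincaré's inequality therefore yields
$$|K^2+\varpi\lambda|\,\|\zeta\|\ge\sqrt2-o(1).\tag{5}$$

For real $\lambda$, (4) and (5) give $r^2\ge K^2(K^2+\lambda)+(2-o(1))/K^2$. This confines $(K,\lambda)$ to a small neighborhood of $(1,0)$.

For nonreal $\lambda$, the imaginary and real parts of (4) give
$$\|\zeta\|^2=\|\nabla w\|^2+Pr\,K^2\|\vartheta\|^2,\qquad\|Dw\|^2+\|\nabla\zeta\|^2\le K^2\|\nabla\vartheta\|^2 .$$
It follows that $2K^2+Pr\,K^2\|\vartheta\|^2\le\|\nabla\vartheta\|^2\le r\|\vartheta\|$, so $K^2\le r/\sqrt{8Pr}$. The heat equation gives $|\lambda|\|\vartheta\|\le r$ and $|\lambda|\|\nabla\vartheta\|\le r\|\nabla w\|$. Since $\|\nabla w\|^2\le\|Dw\|\le K\|\nabla\vartheta\|$, we get $|\lambda|\|\nabla w\|\le Kr$. Thus $|\lambda|\|\zeta\|\le Kr\sqrt{1+Pr}$, and also $K^2\|\zeta\|\le Kr$. Now (5) requires
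$$2-o(1)\le r^3\big(1+\sqrt{1+Pr}/Pr\big)^2/\sqrt{8Pr}.$$
At $r=\sqrt3$ the right side is below $1.83$ for $Pr\ge5$. Nonreal eigenvalues with $\mathrm{Re}\,\lambda\ge0$ are thus excluded.

Near $(K,r,\lambda)=(1,\sqrt3,0)$, solutions of (3) are sums of exponentials $e^{\nu z}$. With $\Lambda=\delta^2\nu^2-K^2$,
$$(\Lambda-\lambda)\big[(\Lambda-\varpi\lambda)^2\Lambda+T^2\nu^2\big]+r^2K^2(\Lambda-\varpi\lambda)=0.$$
The four roots $\nu^2$ are of three kinds:

- One interior root, $\nu^2=-k^2=O(1)$.
- One thermal-layer root, $\Lambda\approx\lambda$. For $\vartheta=1$ it has $\psi=O(\delta)$ and $w,\chi=O(\delta^2)$.
- Two Ekman-layer roots, $\delta^3\nu^2\approx\pm iT$. For $\psi=1$ they have $\chi\approx\pm i$, $w=O(\delta^{1/2})$ and $\vartheta=O(\delta^{3/2})$.

At each plate the conditions $\chi=\psi=\vartheta=0$ determine the three layer amplitudes. The remaining condition says that the interior $w$ vanishes up to $O(\delta^{1/2})$. The characteristic determinant, suitably normalized, therefore converges to $\sin k/k$, uniformly in a complex neighborhood. At $k=\pi$ the limiting dispersion relation is
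$$r^2=(K^2+\lambda)\left[K^2+\varpi\lambda+\frac2{K^2(K^2+\varpi\lambda)}\right].$$
Its right side has $\lambda$-derivative $3-\varpi\ne0$ at $(K,\lambda)=(1,0)$. Hurwitz's theorem completes the proof. ∎

The construction also describes the neutral mode. Its interior part converges smoothly to
$$w_0=\sin\pi z,\qquad\psi_0=-\sqrt2\cos\pi z,\qquad\vartheta_0=\sqrt3\sin\pi z.$$
The Ekman layers have thickness $\delta^{3/2}$ and amplitude $O(1)$. The thermal layers have thickness $\delta$ and amplitude $O(\delta^{1/2})$. The adjoint mode $U^\dagger$ is obtained by $\psi\to-\psi$, and $\langle U^\dagger,\mathsf MU\rangle\to N\equiv(3-\varpi)/2$. We denote the minimizer of the neutral curve by $K_c$.

### Forced problem

The second-order fields solve $LV=F$ with real profiles, where $w$ and $\vartheta$ are odd about the midplane. With $Z=\chi+i\psi$ the equations read
$$\delta^3Z''-(iT+\delta K^2)Z=KP+\delta(F_\chi+iF_\psi),\tag{6}$$
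$$(P-\delta K\chi)'=r\vartheta-K^2w-F_w,\qquad D\vartheta=F_\vartheta-rw,\tag{7}$$
$$Tw/K=\delta^2\,[\psi']_0^z-\int_0^z(K^2\psi+F_\psi)\,dz.\tag{8}$$
The Green's function of (6) decays exponentially on the scale $\delta^{3/2}$. If $m$ is the supremum of the modulus of the right side of (6), then
$$|Z|\le Cm,\qquad\delta^2|Z'|\le C\delta^{1/2}m.\tag{9}$$

**Lemma 2.** *Let $r\to\sqrt3$ and let $K$ tend to a positive limit. Suppose that $F_\vartheta$, $\delta F_\chi$ and $\delta F_\psi$ are bounded, that $\delta F_\chi\to0$ in $L^1$, and that $F_\psi,F_w,F_\vartheta$ converge in $L^1$. Then $V$ is bounded and converges in $L^1$, and $w$ converges uniformly. The limit has $\chi=0$, $w(0)=w(1)=0$, and*
$$T\psi=KP,\quad-K^2\psi-Tw'/K=F_\psi,\quad-K^2w-P'+r\vartheta=F_w,\quad-K^2\vartheta+rw=F_\vartheta.\tag{10}$$

*Proof.* Let $S=1+\sup(|P|+|w|)$. By (9) and the maximum principle, $Z/S$ and $\vartheta/S$ are bounded. By (7)–(9), $P/S$ and $w/S$ are equicontinuous up to errors that tend uniformly to zero. The Green's functions for $Z$ and $\vartheta$ are approximate identities up to constant factors, so we may pass to the limit along subsequences.

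If $S$ were unbounded, we would obtain a nonzero solution of the homogeneous system (10). It would have $w=\sin j\pi z$ with $j$ even and $K^6-3K^2+2j^2=0$, which is impossible. Hence $S$ is bounded, and the limit is unique. ∎

Below, the wavenumbers of the critical modes differ from $K_c$ by $O(\delta^2)$. The modes are analytic in $K$, and the bound just proved applies to differences of solutions. This detuning therefore does not affect the orders that we retain.

### Coupling at finite angles

Let $G_{ab}$ be the coefficient of $-|A_b|^2A_a$ in the equation for the amplitude $A_a$, and let $\theta$ be the angle from $\mathbf k_a$ to $\mathbf k_b$. The contribution of the wavevector $\mathbf k_a+\mathbf k_b$ is
$$\frac{\langle U_a^\dagger,B(V,\bar U_b)+B(\bar U_b,V)\rangle}{\langle U_a^\dagger,\mathsf MU_a\rangle},\qquad LV=B(U_a,U_b)+B(U_b,U_a).$$
There is an analogous contribution from $\mathbf k_a-\mathbf k_b$, and one from the mean temperature.

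The mean temperature has $\delta\vartheta'\to-\sqrt3\cos2\pi z$ in $L^1$. It contributes an angle-independent amount $G\to3/(4N)$. We set $g_{ab}=G_{ab}/G$.

For a planform $f$ with $\nabla_\perp^2f=-f$, all horizontal Jacobians vanish at second order. Outside the boundary layers the advection terms are, to leading order,
$$\mathbf u\cdot\nabla\vartheta=\sqrt3\,\mathbf u\cdot\nabla w=\sqrt3\,\delta\,ww'(f^2+|\nabla f|^2),\qquad[\nabla\times(\mathbf u\cdot\nabla\mathbf u)]_z=\delta(w\psi'-w'\psi)(|\nabla f|^2-f^2).$$
The $O(1)$ part of the horizontal advection is the horizontal gradient of $\frac12\psi^2(f^2+|\nabla f|^2)$. Absorbing it in the pressure moves it into the vertical equation. With $s=2+2\cos\theta$, the forcing $F/\delta$ at $\mathbf k_a+\mathbf k_b$ tends to
$$F_\vartheta=\sqrt3(4-s)ww',\qquad F_w=\varpi(4-s)(ww'-\psi\psi'),\qquad F_\psi=\varpi\sqrt s\,(w\psi'-w'\psi).\tag{11}$$
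The Ekman layers add $O(1)$ to $F$ over a thickness $\delta^{3/2}$. In both kinds of layer $F_\vartheta=O(\delta)$. Hence $F/\delta$ satisfies the hypotheses of Lemma 2.

Put $E=\pi(4-s)/2$ and $\Psi=\psi_V/\sqrt s$. Solving (10) gives
$$\frac{w_V}\delta\to W\sin2\pi z,\qquad\frac{\vartheta_V}\delta\to\frac{\sqrt3(W-E)}s\sin2\pi z,\qquad\frac\Psi\delta\to-\frac{\sqrt2\pi\varpi}s-\frac{2\sqrt2W}{s^2}\cos2\pi z,$$
where $W=-3Es(1+\varpi s)/(s^3-3s+8)$.

In the third-order projection, every term containing a factor $\chi$ or $\delta\partial_z$ is $o(\delta)$, after an integration by parts where needed. The remaining horizontal advection contributes to $NG_{ab}$ the amount
$$\sin\theta\int_0^1\Big\{\Psi\big[(3+\varpi)w_0^2+(s-1)\varpi\psi_0^2\big]-w_0\psi_0\big(\sqrt3\,\vartheta_V+\varpi w_V\big)\Big\}dz.\tag{12}$$
This equals $\delta\sin\theta\,I(s)+o(\delta)$, with
$$I(s)=-\frac{\sqrt2\pi}{8s}\left\{4\varpi(3-\varpi+2\varpi s)+3(4-s)\left[1+\frac{(1+\varpi s)\big(6+3s+\varpi(6-4s+s^2)\big)}{s^3-3s+8}\right]\right\}.$$
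Therefore
$$g_{ab}=1+\tfrac43\delta\sin\theta\,\big[I(2+2\cos\theta)-I(2-2\cos\theta)\big]+o(\delta).$$
Since (12) vanishes at $\theta=0$, we also have $g_{aa}=1+o(\delta)$. For the hexagon angles,
$$g_{ab}(\pm120^\circ)=1\mp\delta h+o(\delta),\qquad h=\frac{\sqrt6\,\pi}{234}(408+471\varpi+29\varpi^2)>0.\tag{13}$$

### Quadratic coefficient

The quadratic coefficient $\alpha$ vanishes for $\gamma=0$ by the midplane symmetry. Its $\gamma$-derivative involves the first corrections to $U$ and $U^\dagger$, to which Lemma 2 applies.

Each advective term in the projection contains a factor $\chi=\delta w'/K$ or $\delta\partial_z$, and terms with two such factors are $o(\delta)$. In the others we integrate by parts to remove derivatives from the corrections. The only resulting factor that concentrates in the Ekman layers is $(\psi\psi^\dagger)'$. It is bounded in $L^1$, and it multiplies a vertical velocity that tends to zero there.

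We may therefore use the limiting profiles. To first order in $\gamma$ they obey
$$\psi=-Tw',\quad\vartheta=\sqrt3w,\quad\vartheta^\dagger=\sqrt3\big(1-\gamma(2z-1)\big)w,\quad-T^2w''=\big(2-3\gamma(2z-1)\big)w.$$
With (11) at $s=1$,
$$\frac{N\alpha}\delta=6\gamma\!\int w^3-9\!\int\big(1-\gamma(2z-1)\big)w^2w'-\varpi\!\int\big[3w(ww'-\psi\psi')-\psi(w\psi'-w'\psi)\big].$$
The first two terms cancel. The last integral equals $3T^2\int w'^3=12\gamma\int w_0^3$. Hence
$$\alpha=-\frac{16\,\gamma\,\delta}{\pi N\,Pr}\big(1+o(1)\big)+O(\gamma^2).\tag{14}$$

### Coupling at small angles

Now let $|\mathbf k_a-\mathbf k_b|=\delta b$, with $b$ in a compact subset of $(0,\infty)$. The sum wavevector contributes $o(\delta)$. At the difference wavevector, $K=\delta b$, we write the forcing in divergence form. The momentum forcing is then bounded, with $L^1$-norm $O(\delta)$, and $F_\vartheta/\delta\to(2w_0\vartheta_0)'$ in $L^1$.

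From (8) and (9), $w/\delta=O(\delta^{1/2})(1+m)$. Then (7) gives, up to errors $o(1+m)$,
$$\delta\vartheta_V=-\frac{2\sqrt3\,\pi\sin2\pi z}{4\pi^2+b^2},\qquad\delta P=\text{const}-\frac{6\sin^2\pi z}{4\pi^2+b^2}.\tag{15}$$

The constant is fixed by $\int\chi=0$. Let $Y$ solve (6) with right side $1$ and $Y=0$ at the plates. Then
$$0=\int\chi=\int KP\,\mathrm{Re}\,Y+O(\delta^2).$$
Up to $O(\delta^3)$, $\mathrm{Re}\,Y$ is concentrated in the Ekman layers, and its integral is $-\sqrt2(\delta/T)^{3/2}(1+o(1))$. Since $P(0)=P(1)$, the constant in (15) is $o(1+m)$. Consequently $m$ is bounded and the constant tends to zero.

Thus the temperature modulation drives a thermal wind $\Psi\approx P/T$ of order $1/\delta$, which Ekman friction forces to vanish at the plates.

Two terms in the projection are of order one. The first is (12) with $s\to0$ and $\sin\theta$ replaced by $-\theta$. It equals $3\pi(13+\varpi)\theta/[4\sqrt2\,\delta(4\pi^2+b^2)]$. The second is the vertical advection $\int\vartheta_0w_0\,\delta\vartheta_V'=3\pi^2/(4\pi^2+b^2)$. Dividing by $NG\to3/4$, we obtain
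$$g_{ab}=1+\frac{4\pi^2\pm\pi(13+\varpi)\,b/\sqrt2}{4\pi^2+b^2}+o(1)\qquad\text{for }\theta\approx\pm\delta b.\tag{16}$$
At $b_*=4\sqrt2\pi/(13+\varpi)$, one of the two coefficients $g_{ab},g_{ba}$ tends to $1$. The other tends to $1+\Gamma$, where $\Gamma=8\pi^2/(4\pi^2+b_*^2)$.

### The box and the amplitude equations

Let $n$ be a large integer and $\ell$ a fixed power of $2$. We take the lattice of wavevectors generated by $\mathbf k_2/\ell$ and a vector $\boldsymbol\beta$, and set
$$\mathbf k_3=\mathbf k_2+n\boldsymbol\beta,\qquad\mathbf k_1=-\mathbf k_2-\mathbf k_3,\qquad\mathbf k_4=\mathbf k_1+\boldsymbol\beta .$$
The box contains $n\ell$ hexagonal cells, and $\mathbf k_4$ is a side band of $\mathbf k_1$.

We require $|\mathbf k_1|=|\mathbf k_2|=K_-$ and $|\mathbf k_3|=|\mathbf k_4|=K_+$. With $\Delta=K_+^2-K_-^2$ this means
$$\mathbf k_1\cdot\boldsymbol\beta=-\Delta/n,\qquad\beta^2=(1+2/n)\Delta,\qquad n^2\beta^2=3K_-^2+2\Delta.$$
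These relations fix the lattice up to scale, rotation and reflection, and $K_+/K_-=1+O(n^{-2})$. By Lemma 1 the scale and $r$ can be chosen so that $K_-<K_c<K_+$ are both neutral. We will take $\delta\approx\sqrt3/(nb_*)$.

We must check that no other lattice vector has its modulus in $[K_-,K_+]$. Such a vector $t\mathbf k_2+j\boldsymbol\beta$ would satisfy
$$(j-tn/2)^2=n^2(4-t^2)/12+O(1),$$
so $|t|\le2$.

- For $|t|=2$ we have $|\mathbf k_1+j\boldsymbol\beta|^2=K_-^2+j^2\beta^2-2j\Delta/n$. This leaves only $\pm\mathbf k_1$ and $\pm\mathbf k_4$.
- For $|t|=1$ only $\pm\mathbf k_2$ and $\pm\mathbf k_3$ qualify.
- For the other $t\in\mathbb Z/\ell$, the number $\sqrt{(4-t^2)/12}$ is irrational. Indeed, reduction modulo 8 shows that $u^2+3v^2=4\ell^2$ has only the integer solutions $(\pm2\ell,0)$ and $(\pm\ell,\pm\ell)$. A lattice vector in the band then requires $n$ times a fixed irrational number to be within $O(1/n)$ of an integer.

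By equidistribution, the last possibility occurs only for a set of $n$ of density zero, which we discard. All other modes in the box are then damped.

The four growth rates $\lambda_j$ can be varied independently by changing $r$ and the three metric parameters of the lattice. To see this, note that the moduli $K_j=|\mathbf k_j|$ obey the single relation
$$K_4^2=K_1^2+\frac2n(K_2^2-K_3^2)+\frac1{n^2}(2K_2^2+2K_3^2-K_1^2).$$
Raising $r$ while keeping all four modes neutral would lower $K_1=K_2$ and raise $K_3=K_4$. The relation excludes this already at first order, so the map to $(\lambda_1,\dots,\lambda_4)$ is locally invertible.

The center manifold theorem [22] now gives a locally attracting invariant manifold of any prescribed finite smoothness. For symmetric flows it is parametrized by four real amplitudes. The only nontrivial resonance among at most four of the $\pm\mathbf k_j$ is $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$.

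Let $\lambda_j=\epsilon(1+\delta m_j)$, $A_j=-(\epsilon X_j/G)^{1/2}$, and $0<\gamma=O(\epsilon^{1/2})$. In the time $2\epsilon t$,
$$\dot X_j=X_j\Big(1+\delta m_j-\sum_kg_{jk}X_k\Big)+\hat\alpha_j\sqrt{X_1X_2X_3}+O(\epsilon^{1/2}).\tag{17}$$
Here $\hat\alpha_4=0$. By (14), $\hat\alpha_{1,2,3}=\hat\alpha(1+o(1))$, where $\hat\alpha>0$ can be chosen freely through $\gamma$. At fixed $n$ and $\delta$, the remainder is small in $C^k$, including its dependence on the parameters.

## 4. Results

As in [8], we identify the cell centers with the minima of the midplane temperature. We denote by $N_k$ the number of centers per box that have $k$ neighbors in the Delaunay triangulation. By a strange attractor we mean a compact invariant set whose basin has nonempty interior and which contains a dense orbit with a positive Lyapunov exponent.

**Theorem.** *Fix $Pr\ge5$ and a power $\ell$ of $2$, and choose case A or B below. For every sufficiently large $n$ outside a set of density zero, there is a rotation rate $\Omega_n\sim\frac T2(nb_*/\sqrt3)^3$ with the following property.*

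*For every sufficiently small $\epsilon>0$ there is a smooth curve of parameters $(R,\gamma,\text{box shape})$ within $O(\epsilon^{1/2})$ of the onset values just constructed. For a set of positive Lebesgue measure on this curve, equations (1), (2), restricted to symmetric flows, have a strange attractor. Every orbit on it behaves as follows.*

- **A.** *The cells form a hexagonal lattice without defects. Again and again the principal axes of each cell perform complete turns.*
- **B.** *The pattern alternates infinitely often between states in which all cells have six neighbors and states with $N_5\ge4\ell$ and $N_7\ge4\ell$.*

We first reduce (17) to three dimensions and locate a triple zero. We then deduce the chaos and finally examine the patterns.

### Reduction to three dimensions

One member of the pair $(1,4)$ will be strong and the other weak. We label them $(S,W)=(1,4)$ in case A and $(S,W)=(4,1)$ in case B.

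Choose the handedness of the lattice so that $g_{WS}$ has the minus sign in (16). At fixed large $n$, the quantity $g_{WS}-1$ is continuous in $\delta$ and changes sign near $b=b_*$. For any given constant $c$ we can therefore choose $\delta$, and with it $\Omega_n$, so that
$$g_{WS}=1+\delta c,\qquad g_{SW}=1+\Gamma+o(1).$$

Put $X_W=\delta y/\Gamma$. Let $x,x_2,x_3$ be $X_S,X_2,X_3$ divided by their sum, and abbreviate $\bar x=1-x$ and $e=x_2-x_3$. Take $\hat\alpha=a\delta$ in case A and $\hat\alpha=a\delta^{3/2}/\sqrt\Gamma$ in case B.

The total intensity relaxes at a rate of order one to $1+O(\delta)$. The ratios
$$\upsilon=\ln\frac yx,\qquad\xi=\ln\frac x{\sqrt{x_2x_3}},\qquad\eta=\frac12\ln\frac{x_2}{x_3}$$
change at a rate $O(\delta)$. There is thus an attracting slow manifold [23]. By (13), the flow on it in the slow time converges in $C^k$ to
$$\dot\upsilon=m_\upsilon-cx+y+f_\upsilon,\qquad\dot\xi=m_\xi-\omega e-y+f_\xi,\qquad\dot\eta=m_\eta+\omega x+f_\eta.\tag{18}$$
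The three constants $m$ are free, and $\omega=\pm3h/2$. The non-Boussinesq terms are
$$\text{A:}\quad(f_\upsilon,f_\xi,f_\eta)=q\Big(-\frac1x,\ \frac1x-\frac1{2x_2}-\frac1{2x_3},\ \frac1{2x_2}-\frac1{2x_3}\Big),\qquad q=a\sqrt{xx_2x_3},$$
$$\text{B:}\quad(f_\upsilon,f_\xi,f_\eta)=(Q,0,0),\qquad Q=a\sqrt{x_2x_3/y}.$$
By exchanging the labels 2 and 3, and by rescaling time together with $y,a,c,m$, we can give $\omega$ any positive value.

The constants $m$ set the value of the vector field at a reference state without affecting its Jacobian $J$. Write $\det(\lambda-J)=\lambda^3+C_2\lambda^2+C_1\lambda+C_0$. In each case we exhibit a reference state with three properties:

1. $C_0=C_1=C_2=0$, and $J$ has rank two.
2. The second derivative of the vector field along the null vector has a nonzero projection on the left null vector.
3. The map to $(C_0,C_1,C_2)$ is locally invertible in $(a,y,c)$. It is also locally invertible in $a$, $y$ and one relative intensity, at fixed $c$.

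Property 2 does not depend on the coordinates. We evaluate it along straight lines in $(x,e,y)$, where only the terms $f$ contribute.

### Triple zero in case A

For $x_2=x_3$, in the variables $(\upsilon,\xi,\eta)$,
$$J=\begin{pmatrix}y&\bar x(y-cx)+q\frac{1+x}{2x}&0\\-y&-\bar xy-q\frac{1+3x}{2x}&-\omega\bar x\\0&\omega x\bar x&-2q/\bar x\end{pmatrix}.$$
Let $\mu=2q/\bar x$, $\tau=xy-q(1+3x)/2x$ and $\sigma=-y(q+cx\bar x)$. Then
$$C_2=\mu-\tau,\qquad C_1=\sigma-\mu\tau+\omega^2x\bar x^2,\qquad C_0=\mu\sigma-\omega^2x\bar x^2y .$$
All three vanish at the perfect hexagon $x=x_2=x_3=1/3$ for
$$q=1,\qquad y=18,\qquad c=-45/7,\qquad\omega^2=243/28 .$$
At this point $J$ has rank two, and
$$\frac{\partial(C_2,C_1,C_0)}{\partial(q,y,c,x)}=\begin{pmatrix}6&-1/3&0&-18\\-18&-4/7&-4&-297/7\\-216/7&0&-12&1053/7\end{pmatrix}.$$
The minors for $(q,y,c)$ and $(q,y,x)$ are $72$ and $-75330/49$. This proves property 3.

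With $\eta_0=\sqrt{3/7}$, the right and left null vectors are $(-18/7,3,\eta_0)$ and $(1,1,-\eta_0)$. The left one selects the combination $-\frac12[(1+\eta_0)q/x_2+(1-\eta_0)q/x_3]$. Along the right one, the relative changes of $(x,x_2,x_3)$ are $(v_1,v_2,v_3)=(2,\eta_0-1,-\eta_0-1)$. The second derivative of $q/x_i$ is $3(2v_i^2-\frac12\sum_jv_j^2)$. The projection therefore equals $3(1+3\eta_0^2)=48/7\ne0$, which proves property 2.

### Triple zero in case B

Let $\Pi=\bar x^2-e^2$. In the variables $(\upsilon,\ln x,\eta)$,
$$J=\begin{pmatrix}y-Q/2&y-Q/2-cx-Qx/\bar x&-Qe/\bar x\\-\bar xy&-\bar xy&-\omega\Pi\\0&\omega x&0\end{pmatrix},$$
so that
$$C_2=Q/2-xy,\qquad C_1=\omega^2x\Pi-xy(c\bar x+Q),\qquad C_0=-\omega x\big[\omega\Pi(y-Q/2)+Qey\big].$$
We take $(x,x_2,x_3)=(6^2,10^2,15^2)/19^2$, for which $e<0$. The three coefficients vanish if $Q=2xy$, $y=-\omega\Pi\bar x/(2xe)>0$, and $c$ is determined from $C_1=0$. The last two rows of $J$ are independent.

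Eliminating $Q$ by means of $C_2=0$, we find
$$\frac{\partial(C_1,C_0)}{\partial(c,y)}=-\omega^2x^2\bar x^2y\Pi,\qquad\frac{\partial(C_1,C_0)}{\partial(y,e)}=-\frac{\omega^2x^2\bar x}e\big[\omega^2\Pi^2+2xy^2(2e^2+\Pi)\big].$$
Neither vanishes, which proves property 3.

The null vector has $(dx,de,dy)=(0,1,-\omega)$, and the left null vector has a nonzero $\upsilon$-component. Along the null vector,
$$Q''=Q\,\frac{e^2x(2+x)-\bar x^4}{\bar x^2\Pi^2}.$$
This is negative, because $|e|<\bar x$ and $x<1/4$. Property 2 follows.

### From the triple zero to the attractor

Bring $J$ to companion form. Scale the three coordinates by $\rho^3,\rho^4,\rho^5$ and time by $1/\rho$, and take $C_2,C_1,C_0$ of order $\rho,\rho^2,\rho^3$. By properties 1–3, system (18) becomes, up to $O(\rho)$ in $C^k$,
$$\dddot X=\kappa_0+\kappa_1X+\kappa_2\dot X+\kappa_3\ddot X+X^2,\tag{19}$$
where the $\kappa_i$ can be prescribed arbitrarily. We use two published results.

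(a) The family (19) has Shilnikov saddle-focus homoclinic orbits [13, 14]. Their unfolding contains saddle periodic orbits with quadratic homoclinic tangencies that unfold generically ([24]; see also the summary in [25]). The divergence of (19) is $\kappa_3$, and its sign is reversed by $(X,t)\to(-X,-t)$. The saddle orbit, which we call $\mathcal O$, can be taken with $\kappa_3<0$, so that it is dissipative.

(b) Suppose that a sufficiently smooth one-parameter family generically unfolds a quadratic homoclinic tangency of a dissipative saddle. Then it has Hénon-like strange attractors for a set of parameters of positive measure accumulating at the tangency ([26]; see [27] for the rescaling without linearization). As the tangency is approached, the orbits on these attractors follow the saddle orbit for arbitrarily many periods between successive excursions.

A translation of $X$ changes only $\kappa_0$ and $\kappa_1$. We use it to make $\mathcal O$ cross $X=0$, with every crossing transversal. The projection of $\mathcal O$ to the $(X,\dot X)$-plane then winds around the origin.

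A generically unfolding quadratic tangency persists under small smooth perturbations of the family. Fix a small $\rho$. By the first part of property 3, we can choose $(m,a,c)$ so that (18) has such a tangency, with the origin of $(X,\dot X,\ddot X)$ exactly at the reference values of $(x,x_2,x_3)$. By the second part, this tangency is unfolded generically by a curve in $(m,a)$ at fixed $c$.

Next take $n$ large and choose $\Omega_n$ to realize this value of $c$. Finally take $\epsilon$ small. The tangency and its unfolding persist on the slow manifold of (17), and therefore in (1), (2). Result (b) gives the strange attractor. Both the slow manifold and the center manifold attract with asymptotic phase, so the basin has nonempty interior among all symmetric flows.

It remains to describe the patterns along $\mathcal O$. Up to a negative factor, the midplane temperature is
$$\mathcal F=\sqrt x\cos(\mathbf k_S\cdot\mathbf x)+\sqrt{x_2}\cos(\mathbf k_2\cdot\mathbf x)+\sqrt{x_3}\cos(\mathbf k_3\cdot\mathbf x).$$
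The error tends to zero in $C^4$ as first $\epsilon\to0$ and then $n\to\infty$, at fixed $\rho$. The cell centers are the maxima of $\mathcal F$.

### Whirling

In case A the maxima lie near a regular triangular lattice, so there are no defects. The elliptic deformation of a cell is the traceless part of the Hessian at its center. Near the perfect hexagon it is a local diffeomorphism of $(\xi,\eta)$ that vanishes at $\xi=\eta=0$.

The last row of $J$ involves only $\xi$ and $\eta$. It vanishes on the null vector, and it equals $\eta_0\ne0$ on the first generalized eigenvector. The $(\xi,\eta)$-components of these two vectors are therefore independent. Hence $(\xi,\eta)$ is an invertible linear function of $(\rho^3X,\rho^4\dot X)$, up to $O(\rho^5)$.

It follows that the deformation winds around zero along $\mathcal O$. Each winding turns the principal axes by $\pi$. This proves A.

### Defects

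In case B write $\mathcal F=\sum_{j=2}^4\mathcal A_j\cos\phi_j$, with $\phi_j=\mathbf k_j\cdot\mathbf x$. The phase sum $\phi_2+\phi_3+\phi_4=\Phi=\boldsymbol\beta\cdot\mathbf x$ changes by only $O(1/n)$ across a cell, so we first hold it fixed. Define
$$\mathcal S=1/\mathcal A_4-1/\mathcal A_2-1/\mathcal A_3 .$$
At the reference state $\mathcal S=0$. Its derivative along the null vector is nonzero, because $x$ is fixed there and $x_2\ne x_3$. Hence $\mathcal S$ takes both signs on $\mathcal O$.

At a critical point of $\mathcal F$ the three quantities $\mathcal A_j\sin\phi_j$ are equal. Put $c_j=\mathcal A_j\cos\phi_j$. Since $\mathcal A_4$ is the smallest amplitude, $|c_2|,|c_3|>|c_4|$. A negative semidefinite Hessian requires $c_2+c_4\ge0$ and $c_3+c_4\ge0$, and so $c_2,c_3>0$.

Consequently $\phi_j=\arcsin(\mathcal A_4\sin\phi_4/\mathcal A_j)$ for $j=2,3$, and $\Phi$ becomes a function of $\phi_4$. Its slope is
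$$\frac{d\Phi}{d\phi_4}=1+c_4\Big(\frac1{c_2}+\frac1{c_3}\Big),$$
which is the Hessian determinant divided by $c_2c_3$. The slope has a nondegenerate global minimum, equal to $\mathcal A_4\mathcal S$, at $\phi_4=\pi$.

For $\mathcal S>0$, each lattice cell has exactly one maximum, which is nondegenerate and depends continuously on $\Phi$. For large $n$ the centers are locally close to a triangular lattice, and all of them have six neighbors.

For small $\mathcal S<0$, the cells in an interval around $\Phi=\pi$ have two nearby maxima. Cells with $\Phi$ away from $\pi$ still have one. The degeneracy at $\mathcal S=0$, $\Phi=\pi$ is a nondegenerate quartic one, so the $C^4$-small corrections leave one or two maxima in every cell.

To find the coordination numbers, note that the nearest neighbors of a cell lie at $(d\phi_2,d\phi_3,d\phi_4)=\pm2\pi\mathbf n_i$, where
$$\mathbf n_1=(1,0,-1),\qquad\mathbf n_2=(0,1,-1),\qquad\mathbf n_3=(1,-1,0).$$
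The two maxima of a split cell are separated approximately along $\mathbf n_1/\mathcal A_2+\mathbf n_2/\mathcal A_3$. This direction is less than $30^\circ$ from the normal to $\mathbf n_3$. Their bisector therefore ends in the interior of the two Voronoi edges shared with the neighbors at $\pm\mathbf n_3$.

Each half of a split cell thus has at least five neighbors. An unsplit cell has six neighbors, plus one for each split neighbor in its column along $\mathbf n_3$.

One step along a column changes $\Phi$ by $4\pi/n$. The box contains $n\ell$ cells, so its columns cross $\Phi=\pi$ a total of $2\ell$ times. At each crossing, the unsplit cells just beyond the outermost split cells are two heptagons. Hence $N_7\ge4\ell$. Euler's relation $\sum_k(k-6)N_k=0$ and the absence of cells with $k<5$ then give $N_5\ge4\ell$.

Every orbit on the attractor repeatedly follows $\mathcal O$ for full periods, and so passes through both situations infinitely often. This proves B and completes the proof of the theorem. ∎

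## 5. Conclusion

We have shown that irregular whirling of hexagons, and the creation and annihilation of pentagons and heptagons, occur on true attractors of the hydrodynamic equations with rigid plates. The simulations of [8–10] could establish such behavior only for finite times and well above threshold. The attractors found here exist arbitrarily close to onset, for every $Pr\ge5$. In case B the defects arise when an oscillating cell splits and its two halves merge again, much as was observed in [8].

The mechanism has three ingredients, each obtained in closed form. They are the chiral coupling (13) within the hexagon triad, the non-Boussinesq coefficient (14), and the unidirectional side-band coupling (16). The last one selects a side-band wavenumber $b_*/d$ that is independent of the rotation rate.

The theorem has several limitations:

- It concerns a sequence of large rotation rates with no explicit lower bound. It does not cover the value $\Omega=65$ used in [8].
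- Of the non-Boussinesq effects it retains only the curvature of the density.
- Attraction is proved among symmetric flows. Without the symmetry, the phase of $A_4$ is neutral at cubic order, and we have not determined its evolution.
- The attractors are small and low-dimensional, and the parameter sets are small as well. In case B the oscillation takes place about a modulated hexagonal pattern that is at the threshold of cell splitting.
- The box may be wide, but the patterns repeat across its width.

Whether the spatially extensive chaos of [8] is an attractor, and what determines its non-Poisson defect statistics, remain open questions.
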